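# The sharp sample complexity of the i.i.d. prophet inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha\approx0.745$ be the optimal ratio in the i.i.d. prophet inequality with $n$ values. Rubinstein, Wang and Weinberg showed that $O(n/\varepsilon^6)$ samples suffice for ratio $\alpha-\varepsilon$, and the best later bound is $O(n/\varepsilon)$. We show that the sample complexity is $(c^*+o(1))\,n/\varepsilon$ as $\varepsilon\to0$ and $n\varepsilon\to\infty$. The constant $c^*$ is the value of an explicit convex program, numerically between $0.024$ and $0.025$. Our rule uses the numerical values of the samples and needs a constant factor fewer samples than every comparison-based rule. We also show that the exact ratio $\alpha$ is attainable, and that this takes $\Theta(n^2)$ samples.

## 1. Introduction

A gambler receives $m$ independent samples from an unknown distribution on $[0,\infty)$ with finite mean. She then sees independent draws $X_1,\dots,X_n$ one at a time and may irrevocably accept one. Let $R(n,m)$ be the supremum, over randomized rules, of the worst-case ratio between her expected reward and $\mathbb E\max_iX_i$. Define $R_{\rm ord}(n,m)$ in the same way for *ordinal* rules, which use only the relative order of the numbers seen.

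### Previous results

For a known distribution, the best ratio valid for all $n$ is $\alpha=0.7454\ldots$ [1, 2, 3]. Let $m^*(n,\varepsilon)$ be the least $m$ with $R(n,m)\ge\alpha-\varepsilon$.

* Correa, Dütting, Fischer and Schewior [4] showed, for small fixed $\varepsilon$, that $\Omega(n)$ samples are necessary and $O(n^2)$ suffice.
* Rubinstein, Wang and Weinberg [5] proved $m^*=O(n/\varepsilon^6)$.
* Correa, Cristi, Epstein and Soto [6] found the optimal ordinal rule as $n\to\infty$ with $m/n$ fixed. They proved that its ratio is at least $\alpha m/(m+n)$, so about $0.745\,n/\varepsilon$ samples suffice.

The last bound is the best I know of, and it is the best listed in [7, Table 1]. I know of no earlier lower bound on $m^*/n$ that diverges as $\varepsilon\to0$.

### New results

For $u\ge0$ define
$$\varphi(u)=\alpha e^{-u},\quad y=1-\alpha+(1+u)\varphi,\quad s=\frac{\varphi}{y},\quad v_*(u)=\int_u^\infty\frac sy,\quad P=\frac{v_*(0)}\alpha .$$
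Kertz's equation defining $\alpha$ is $\int_0^\infty s=1$, and $0.745<\alpha<0.746$. On $L^2(0,\infty)$, with norm $\|\cdot\|$, define
$$(A\xi)(u)=\int_0^\infty\varphi(\max\{u,w\})\frac{\xi(w)}{y(w)}\,dw,\qquad D=A-I.$$
Let $W$ be standard Brownian motion and $Z=sW$. Set
$$c^*=\frac1{2P}\inf\Big\{\mathbb E\|AZ-KDZ\|^2:\ \|K\|_{\rm op}\le1,\ K\varphi=\varphi\Big\},\qquad c_{\rm ord}=\frac{1-\alpha}{2P}.$$

**Theorem 1.** We have $0<c^*<0.6\,c_{\rm ord}$. For every $\gamma>0$ there is $\beta_0$ such that, whenever $m\ge\beta_0n$:

* **(a)** $R(n,m)\ge\alpha-(c^*+\gamma)\,n/m$ for every $n\ge1$;
* **(b)** $R(n,m)\le\alpha-(c^*-\gamma)\,n/m+3/n$ for $n\ge\beta_0$;
* **(c)** $R_{\rm ord}(n,m)\le\alpha-(c_{\rm ord}-\gamma)\,n/m+3/n$ for $n\ge\beta_0$.

**Theorem 2.** There is an absolute constant $c_1>0$ such that, for all $n,m\ge1$, an ordinal rule has ratio at least
$$\Big(\alpha+\frac{c_1}n\Big)\Big(1-\frac{n-1}{2m}\Big).$$

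Since $R$ is monotone in $m$, the two theorems give the following.

**Corollary 3.** As $\varepsilon\to0$ with $n\varepsilon\to\infty$,
$$m^*(n,\varepsilon)=(c^*+o(1))\,n/\varepsilon ,$$
while ordinal rules need at least $(c_{\rm ord}-o(1))\,n/\varepsilon$ samples. For all large $n$ and all small $\varepsilon\ge0$,
$$m^*(n,\varepsilon)=\Theta\Big(\frac n{\varepsilon+1/n}\Big).$$
In particular, $m^*(n,0)=\Theta(n^2)$.

Section 6 bounds $c^*$ between two explicit integral expressions $c_-$ and $c_+$. Numerical quadrature gives $c_-\approx0.0243$, $c_+\approx0.0247$ and $c_{\rm ord}\approx0.062$. No proof uses these decimals. Part (c) shows that no sharper analysis of the rule in [6] can give (a). Theorem 1 concerns large $m/n$; it does not determine the best ratio at a fixed budget such as $m=n$.

### Ideas and credit

We start from the continuous-time form of the quantile rule of [3]. Replacing quantiles by empirical ranks costs order $n/m$. We reduce this cost by one preconditioned gradient step on the empirical reward, in the spirit of Stein shrinkage.

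The lower bound perturbs the Hill–Kertz extremal instance and uses the Hájek–Le Cam local Bayesian method (see [8]). Convex duality shows that the two bounds meet. Poissonization is standard in this area. The independence of sequential ranks used for Theorem 2 is classical and also underlies [4, 6].

## 2. Preliminaries

Unmarked integrals are over $(0,\infty)$, and $C_c^\infty=C_c^\infty(0,\infty)$. We write $\langle f,g\rangle=\int fg$ whenever the integral exists.

We have $y'=-u\varphi$ and $1-\alpha\le y\le1$. Put $\tau_*(u)=\int_0^us$, and let $q:[0,1)\to[0,\infty)$ be its inverse. The functions $s$, $v_*$ and $1-\tau_*$ are $\Theta(e^{-u})$, and $s',s''$ are $O(e^{-u})$.

Define the symmetric operator $Bf=D(yf)$. Explicitly,
$$(Bf)(u)=-y(u)f(u)+\int\varphi(\max\{u,w\})f(w)\,dw,\qquad (Bf)'=-yf'-\varphi\cdot\Big(\int_0^uf-uf\Big).\tag{1}$$
We will use three identities:
$$\int_0^uv_*-uv_*(u)=\frac1{y(u)}-1,\qquad Bv_*+\varphi=0,\qquad\int us^2=1-\alpha.\tag{2}$$
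The first follows by differentiation. For the second, the left side vanishes at infinity and has zero derivative by (1). The third follows by parts from $us^2=\varphi\cdot(1/y)'$. They imply $P=1+\int v_*e^{-u}$ and $\int v_*=\alpha/(1-\alpha)<3$.

**Coordinates.** A draw from a distribution $F$ can be written as $v(u)$, where $v(u)=F^{-1}(e^{-u/n})$ is nonincreasing and the *coordinate* $u$ is exponential with mean $n$. With uniform tie-breakers, the gambler can compare coordinates. The prophet's reward is
$$\mathrm{OPT}(v)=\int ve^{-u},\qquad\text{so}\qquad v(u)\le\frac{\mathrm{OPT}(v)}{1-e^{-u}}.\tag{3}$$

**The Poisson model.** Online points $(t,u)$ form a unit-rate Poisson process on $[0,1]\times(0,\infty)$. The point $(t,u)$ arrives at time $t$ and has value $v(u)$. A *schedule* $\tau:(0,\infty)\to[0,1]$ calls a point *acceptable* if $t\ge\tau(u)$, and takes the first acceptable point. Put
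$$H_\tau(t)=\int(t-\tau(u))^+du,\qquad Y_\tau(t)=\int_t^1e^{-H_\tau}.$$
The probability of reaching time $t$ is $e^{-H_\tau(t)}$, so the expected reward is $\int v(u)Y_\tau(\tau(u))\,du$.

For $\tau_*$, write $H_*=H_{\tau_*}$. Then $H_*'=q$, $e^{-H_*(t)}=y(q(t))$ and $Y_{\tau_*}(\tau_*(u))=\varphi(u)$. Thus $\tau_*$ earns exactly $\alpha\,\mathrm{OPT}(v)$ for every $v$.

**The record coupling.** Extend the coordinate of $X_i$ to an infinite i.i.d. sequence starting with it. By memorylessness, the upper records of this sequence form a Poisson process of rate $1/n$. Give the records independent uniform times in the slab $((i-1)/n,i/n]$. Together the $n$ slabs form the Poisson model, and $X_i$ is the largest value in slab $i$. A gambler who accepts $X_i$ whenever a schedule stops in slab $i$ earns at least as much as that schedule.

## 3. Proof of Theorem 2

For $p_1,\dots,p_n\in[0,1]$ put $\pi_i=\prod_{j<i}(1-p_j)$ and $f(p)=\sum_i\pi_i\min\{p_i,p\}$. We first find a mixture $\bar f$ of two such functions with
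$$\bar f(p)\ge(\alpha+c_1/n)\big(1-(1-p)^n\big)\qquad(0\le p\le1).\tag{4}$$
Write $p=1-e^{-u/n}$, so that $1-(1-p)^n=1-e^{-u}$.

Run $\tau_*$ through the record coupling, and let $p_i$ be the probability that slab $i$ contains an acceptable point. Then $f(p)$ is at least the probability that the accepted $X_i$ has coordinate at most $u$. This is at least $\alpha(1-e^{-u})$.

For $u\le3$ there is a further, disjoint way to succeed: the schedule takes a point with coordinate above $3$, and a later point in the same slab has coordinate at most $u$. This has probability
$$\int_0^1e^{-H_*(t)}(q(t)-3)^+\big(1-e^{-u(\lceil nt\rceil/n-t)}\big)dt\ \ge\ \frac{c_2u}n$$
for an absolute $c_2\in(0,0.2]$. Indeed, $\int_{\tau_*(4)}^1(\lceil nt\rceil-nt)\,dt$ is positive for each $n$ and has a positive limit.

The second choice is $p_i\equiv1-e^{-3/n}$. It gives $f(p)=1-e^{-3}>\alpha+0.2$ for $u\ge3$. Giving this choice weight $c_2/(2n)$ yields (4) with $c_1=c_2/10$.

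Now draw $(p_i)$ from the mixture. Let $r_i$ be the rank of $X_i$, from the top, among the first $m+i$ numbers. Accept if $r_i-\zeta_i\le(m+i)p_i$, where the $\zeta_i$ are independent and uniform on $[0,1]$.

The ranks $r_1,\dots,r_i$ are uniform, mutually independent, and independent of the unordered set of the first $m+i$ numbers. Fix $x$, let $p=\Pr(X_1>x)$, and let $\hat p_j$ be the fraction of the first $j$ numbers that exceed $x$. Given $(p_i)$,
$$\Pr(\text{stop at }i,\ X_i>x)=\pi_i\,\mathbb E\min\{p_i,\hat p_{m+i}\}\ge\pi_i\,\mathbb E\min\{p_i,\hat p_m\},$$
by Jensen's inequality and $\mathbb E[\hat p_m\mid\hat p_{m+i}]=\hat p_{m+i}$. By (4), the reward exceeds $x$ with probability at least $(\alpha+c_1/n)\,\mathbb E[1-(1-\hat p_m)^n]$.

Let $J$ be the number of distinct indices among $n$ uniform draws from $\{1,\dots,m\}$. By concavity in $J$,
$$\mathbb E[1-(1-\hat p_m)^n]=\mathbb E[1-(1-p)^J]\ge\frac{\mathbb EJ}n\big(1-(1-p)^n\big).$$
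Since $\mathbb EJ\ge n-\binom n2/m$, integrating over $x$ finishes the proof. ∎

## 4. Proof of Theorem 1(a)

We construct the rule in the Poisson model and return to finite $n$ in §4.6.

### 4.1 Expansion around $\tau_*$

For a schedule $\tau$ put $d=\tau-\tau_*$ and $\|d\|_\circ=\sup_ue^{u/2}|d(u)|$. Define the remainders
$$\rho(u)=Y_\tau(\tau(u))-\varphi(u)-(Bd)(u),\qquad\rho_0=Y_\tau(0)-\alpha-\langle\varphi,d\rangle,$$
and the bounded quadratic form on $L^2$
$$Q(d)=\frac12\int\Big[\varphi(u)\Big(\int_0^ud\Big)^2-y(u)d(u)^2\Big]du.$$

**Lemma 4.** If $\delta=\|d\|_\circ<\infty$, then, with absolute constants:

1. $\sup|\rho|+\int|\rho|+|\rho_0|\le C\delta^2$;
2. $|\rho(u)-\rho_0|\le C\delta\,(|d(u)|+u\delta+\delta^2)$;
3. $\rho_0=Q(d)+O(\delta^3)$;
4. $\int v_*\rho+\rho_0=-\frac12\|d\|^2+O(\delta^3)$.

*Proof.* Let $I_u$ be the interval between $\tau_*(u)$ and $\tau(u)$. Then $H_\tau-H_*=-L+E$, where
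$$L(t)=\int_0^{q(t)}d,\qquad E(t)=\int|t-\tau(w)|\,\mathbf 1\{t\in I_w\}\,dw.$$
Here $|L|,E\le2\delta$ and $\int_0^1E=\frac12\|d\|^2$. Put $r=e^{-H_\tau}-e^{-H_*}(1+L)$. Taylor's formula gives
$$|r|\le C(E+\delta^2),\qquad r=e^{-H_*}(L^2/2-E)+O(\delta E+\delta^3).$$
By Fubini's theorem,
$$\rho_0=\int_0^1r,\qquad\rho(u)=\int_{\tau_*(u)}^1r-\int_{\tau_*(u)}^{\tau(u)}\big(e^{-H_\tau}-y(u)\big)dt.\tag{5}$$

The function $H_*$ is increasing and convex, and its chord from $\tau_*(u)$ to $1$ has slope at most $C(1+u)$. Hence $\int_{I_u}q\le C(1+u)|d(u)|$. It follows that on $I_u$ both $e^{-H_*}$ and $e^{-H_\tau}$ equal $y(u)+O(\delta)$. So the last term in (5) is $O(\delta|d(u)|)$. Also,
$$\int\!du\int_{\tau_*(u)}^1|r|=\int_0^1q|r|\le C\delta^2+C\int(1+w)d(w)^2dw\le C'\delta^2 .$$
This proves part 1.

Only those $w$ with $\tau_*(w)\le u+\delta$ contribute to $\int_0^{\tau_*(u)}E$, and each contributes at most $d(w)^2\le C\delta^2s(w)$. This proves part 2. Part 3 follows from the expansion of $r$ and $\int_0^1e^{-H_*}E=\frac12\int yd^2+O(\delta^3)$.

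For part 4 put $V=v_*\circ q$. By (2), $-V'=e^{H_*}=1+\int(v_*-V)^+du$. Also $V(0)=\alpha P$ and $V(1)=0$. Integrating $(e^{-H_\tau}V)'$ over $[0,1]$ gives
$$\int v_*(u)Y_\tau(\tau(u))\,du+Y_\tau(0)-\alpha P=-\int\!du\int_{I_u}e^{-H_\tau(t)}\,|V(t)-V(\tau_*(u))|\,dt.$$
The left side is $\int v_*\rho+\rho_0$, because $Bv_*+\varphi=0$. The inner integral on the right is $\frac12d(u)^2(1+O(\delta))$. ∎

### 4.2 Schedules built from samples

Suppose the sample coordinates $u_1<u_2<\cdots$ form a Poisson process of rate $\beta$, with counting function $N$. We use schedules
$$\tau(u)=(\tau_*+h)\big(N(u)/\beta\big),\quad\text{clipped to }[0,1],\tag{6}$$
where $h\in C_c^\infty$ is computed from the samples. Write $\mathrm{ALG}(v)$ for the expected reward.

The process $\Delta(u)=N(u)/\beta-u$ is a martingale, and $\sqrt\beta\,\Delta$ has the covariance of $W$. Put $S_x=\sup_{u\le x}|\Delta(u)|$. Doob's inequality and the Poisson moment generating function give, for large $\beta$, $1\le p\le6$ and $z\le x$,
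$$\Pr(S_x>z)\le2e^{-\beta z^2/(4x)},\qquad\mathbb E[S_x^pe^{pS_x}]\le C\beta^{-p/2}e^{x/10}.\tag{7}$$
Let $d_0(u)=\tau_*(u+\Delta(u))-\tau_*(u)$. Apply Taylor's formula and (7) on each unit interval, and sum using $s,s',s''=O(e^{-u})$. This gives
$$\begin{gathered}\mathbb E\|d_0\|_\circ^p=O(\beta^{-p/2}),\qquad\mathbb E\|d_0-s\Delta\|^2=O(\beta^{-2}),\qquad\mathbb Ed_0(u)^2\le u/\beta,\\ |\mathbb Ed_0(u)|\le Cue^{-3u/4}/\beta,\qquad\beta\,\mathbb Ed_0(u)\to us'(u)/2.\end{gathered}\tag{8}$$

**Lemma 5.** Consider a sequence of random schedules and numbers $\nu\to0$. Suppose that $\mathbb Ed=\theta+\mu$ with $\theta\in C_c^\infty$, that $\mathbb E\|d\|_\circ^3=o(\nu)$, and that, uniformly in $u$,
$$\mathbb E\|d\|_\circ^2+\|\mu\|_\circ\le C_1\nu,\qquad\mathbb Ed(u)^2+|\mu(u)|\le(C_1u+o(1))\nu.$$
Put $\Psi=B\mu+\mathbb E\rho$ and $\Psi_0=\langle\varphi,\mu\rangle+\mathbb E\rho_0$. Then
$$\mathrm{ALG}(v)-\alpha\,\mathrm{OPT}(v)=\langle v,B\theta\rangle+\langle v,\Psi\rangle.$$
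Moreover, with $C_2$ depending only on $C_1$,
$$\sup|\Psi|+\int|\Psi|+|\Psi_0|\le C_2\nu,\qquad|\Psi(u)-\Psi_0|\le(C_2\sqrt u+o(1))\nu\quad(u\le1).$$

*Proof.* The identity follows from the definition of $\rho$. The bounds follow from parts 1 and 2 of Lemma 4, the Cauchy–Schwarz inequality, and $(B\mu)(u)-\langle\varphi,\mu\rangle=O(|\mu(u)|+u\|\mu\|_\circ)$. ∎

Call $v$ **$k$-near** if it is positive on $[1/k,k]$ and $\log(v/v_*)$ has oscillation at most $1/k$ there. We give one rule for near instances and another for all other instances. Fix $\psi\in C_c^\infty(1,2)$ with $\langle\varphi,\psi\rangle=1$. Fix also $\chi\ge0$ in $C_c^\infty$ with $\langle\chi,v_*\rangle=1$.

### 4.3 Near instances

**Proposition 6.** For every $c'>c^*$ there are an integer $k$ and a rule of the form (6) whose ratio is at least $\alpha-c'/\beta$ for all $\beta\ge k$ and all $k$-near $v$.

*Proof.* **The preconditioner.** Let $\mathcal H=\{h\in C_c^\infty:\int h=\langle\varphi,h\rangle=0\}$. This space is dense in $\varphi^\perp$, since nonzero constants are not in $L^2$. By (1), $B\mathcal H\subset C_c^\infty$.

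Take $K$ nearly optimal in the definition of $c^*$. The adjoint of a contraction fixes every vector that the contraction fixes. So $I-K$ annihilates $\varphi$ and has range in $\varphi^\perp$. Contractivity also gives $\langle g,(I-K)g\rangle\ge\frac12\|(I-K)g\|^2$.

For $\eta>0$ and an orthogonal projection $\Pi$ onto a finite-dimensional subspace of $\mathcal H$, put $M=\Pi(I-K)\Pi/(1+4\eta)$. Then
$$\langle g,Mg\rangle\ge(\tfrac12+2\eta)\|Mg\|^2.\tag{9}$$
Note that $Z+(I-K)DZ=AZ-KDZ$. By dominated convergence we can fix $K,\Pi,\eta$ so that
$$c:=\frac{\mathbb E\|Z+MDZ\|^2}{2P}<c'.$$
The operator $M$ and inequality (9) extend to locally integrable $g$.

**The rule.** Let $\hat v(r)=v(u_{\lceil\beta r\rceil})$. The gambler observes this function. Put
$$\hat\theta=\frac{MB\hat v}{\langle\chi,\hat v\rangle},$$
replaced by $0$ if it is undefined or has norm above $1$. Use (6) with
$$h=\hat\theta+\big(\lambda/\beta+\eta\|\hat\theta\|^2-Q(\hat\theta)\big)\psi,$$
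where $\lambda=-c-\lambda_0$ and
$$\lambda_0=\tfrac12\int u\varphi s'+\mathbb E\Big[\langle\varphi,(MDZ)'W\rangle+\eta\|MDZ\|^2-Q(MDZ)+Q(Z+MDZ)\Big].$$
The term $\hat\theta$ is the gradient step. The $\psi$ term calibrates the expected stopping time, which governs the reward from values too rare to appear among the samples.

**Expansion of the rule.** If the proposition fails, there is a sequence of counterexamples with $\beta\to\infty$ and $\mathrm{OPT}(v)=1$, along which $\bar v:=v/\langle\chi,v\rangle\to v_*$ locally uniformly. Put $\theta=MB\bar v$ and $\nu=1/\beta+\|\theta\|^2$. Since $MBv_*=-M\varphi=0$, we have $\nu\to0$.

Fix $U$ such that $\chi$, $\psi$ and all functions in the range of $\Pi$ are supported below $U-1$. Write $S=S_U$. We always have $\|d\|_\circ\le C(1+\|d_0\|_\circ)$. By (7), (8) and Cauchy–Schwarz, the event $S>\beta^{-1/3}$ contributes $o(1/\beta)$ to all expectations below. On its complement, for large $\beta$, we argue as follows.

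For $J\in C_c^\infty$,
$$\frac{\langle J,\hat v-v\rangle}{\langle\chi,v\rangle}=\int\Big(\int_u^{u+\Delta(u)}J\Big)(-d\bar v(u)).$$
This identity follows by decomposing $v$ into a constant and indicators of initial intervals. For the finitely many $J$ that define $\hat\theta$, the right side is $\int J\Delta\,(-d\bar v)+O(S^2)$. Hence
$$\hat\theta=\theta+\Lambda+O(S^2),$$
where $\Lambda$ lies in the range of $\Pi$, is linear in $\Delta$, has mean zero, and is $O(S)$.

The measures $-d\bar v$ converge weakly to $(s/y)\,du$ on compact intervals. The covariance kernel $\min\{u,w\}$ is continuous, and $\theta\to0$. Therefore
$$\beta\,\mathbb E\|\Lambda-MD(s\Delta)\|^2\to0.\tag{10}$$

Since $h\to0$ uniformly, no replacement or clipping occurs. Thus
$$d=d_0+h(\cdot+\Delta)=\theta+d_0+\Lambda+O(S^2+\nu),$$
with the error supported in a fixed compact subset of $(0,\infty)$. By (8), Lemma 5 applies. Part 4 of Lemma 4, together with (2), (8) and (10), gives
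$$\langle v_*,\Psi\rangle+\Psi_0=-\tfrac12\mathbb E\|d\|^2+o(\nu)=-\tfrac12\|\theta\|^2-Pc/\beta+o(\nu).\tag{11}$$

Next we compute $\Psi_0=\mathbb E\langle\varphi,d\rangle+\mathbb E\rho_0$. Using $\hat\theta\perp\varphi$, $\mathbb E\Delta=0$, $\mathbb E\Lambda=0$ and part 3 of Lemma 4,
$$\begin{aligned}\mathbb E\langle\varphi,d\rangle&=\langle\varphi,\mathbb Ed_0\rangle+\mathbb E\langle\varphi,\Lambda'\Delta\rangle+\lambda/\beta+\eta\|\theta\|^2+\eta\mathbb E\|\Lambda\|^2-Q(\theta)-\mathbb EQ(\Lambda)+o(\nu),\\ \mathbb E\rho_0&=Q(\theta)+\mathbb EQ(s\Delta+\Lambda)+o(\nu).\end{aligned}$$
Adding these and using (8), (10) and the choice of $\lambda$ gives
$$\Psi_0=\eta\|\theta\|^2-c/\beta+o(\nu).\tag{12}$$

**Conclusion.** By (3), we may pass to a subsequence with $\langle\chi,v\rangle\to a\ge0$. By monotonicity, $v\to av_*$ uniformly on each $[x,\infty)$ with $x>0$. The remaining mass of $ve^{-u}du$, namely $b=1-a(P-1)\ge0$, concentrates at $0$. Split $\langle v,\Psi\rangle$ at $x$, use the bounds of Lemma 5, and let $x\downarrow0$. This gives
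$$\langle v,\Psi\rangle=a\langle v_*,\Psi\rangle+b\Psi_0+o(\nu).$$
By (9), $\langle v,B\theta\rangle\ge\langle\chi,v\rangle(\frac12+2\eta)\|\theta\|^2$. Using (11), (12) and $aP+b-a=1$, we obtain
$$\begin{aligned}\mathrm{ALG}(v)-\alpha&\ge a(\tfrac12+2\eta)\|\theta\|^2-a\big(\tfrac12\|\theta\|^2+Pc/\beta\big)+(b-a)\big(\eta\|\theta\|^2-c/\beta\big)+o(\nu)\\&=(a+b)\eta\|\theta\|^2-c/\beta+o(\nu).\end{aligned}$$
Since $a+b>0$, this is at least $-(c+o(1))/\beta$. That contradicts $c<c'$. ∎

### 4.4 All other instances

**Proposition 7.** For every $k$ there are $h_1,\dots,h_r\in C_c^\infty\cap\varphi^\perp$ and constants $\lambda',L$ with the following property. Suppose $\mathrm{OPT}(v)=1$ and $v$ is not $k$-near. Let $\sigma_j\in\{\pm1\}$ be the sign of a fixed estimate of $\langle v,Bh_j\rangle$, whose error tends to $0$ uniformly in $v$ as $\beta\to\infty$. Then (6) with
$$h=\frac1\beta\Big(\lambda'\psi+L\sum_j\sigma_jh_j\Big)$$
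earns at least $\alpha-c^*/\beta$ for all large $\beta$, uniformly in $v$.

*Proof.* As in (8), $\mathbb E\|h(\cdot+\Delta)-h\|_\circ^p=O(\beta^{-3p/2})$. So for large $\beta$, Lemma 5 applies with $\theta=h$, $\nu=1/\beta$ and an absolute constant $C_1$.

Take $\lambda'=C_2$. The function $B\psi$ is integrable and equals $1$ on $(0,1]$. Hence $\lambda'B\psi/\beta+\Psi\ge0$ on $(0,1]$, and
$$\beta\,(\mathrm{ALG}(v)-\alpha)\ge L\sum_j|\langle v,Bh_j\rangle|-C_3v(1)-o(1).\tag{13}$$
Here $C_3$ does not depend on $L$ or the $h_j$. Since $c^*>0$ (Section 6), this settles the case $v(1)<z:=c^*/(2C_3)$.

Let $\mathcal F$ consist of the $v$ with $\mathrm{OPT}(v)=1$ and $v(1)\ge z$ that are not $k$-near. By (3) and Helly's theorem, its closure in $L^1_{\rm loc}(0,\infty)$ is compact. For $g\in C_c^\infty\cap\varphi^\perp$, the function $Bg$ vanishes near $0$ and decays exponentially. So $v\mapsto\langle v,Bg\rangle$ is continuous on this closure.

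Suppose all these functionals vanish at some $v$ in the closure. Then $Bv+b\varphi=0$ for some real $b$. This equation makes $v$ smooth, with $v(\infty)=0$. Put $f=b+\int_0^uv-uv$. By (1), $-yv'=\varphi f$, so $f'=-uv'=-fy'/y$. Hence $f=a/y$ for a constant $a$, and $v=av_*$. Moreover $a>0$, because $v\ge z$ on $(0,1)$. Monotone functions converging to $av_*$ converge locally uniformly, so they are eventually $k$-near. This is a contradiction.

By compactness, finitely many $h_j$ make $\sum_j|\langle v,Bh_j\rangle|$ bounded away from zero on $\mathcal F$. Since $v(1)\le2$, a large $L$ makes the right side of (13) positive on $\mathcal F$. ∎

### 4.5 Choosing between the two rules

Take $k$ from Proposition 6, and apply Proposition 7 with $3k$. Use an independent *pilot* sample process of rate $\beta^{2/3}$, and define $\tilde v$ from it as $\hat v$ was defined from the main process. By (7), with probability $1-o(1/\beta)$,
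$$v(r+\beta^{-1/4})\le\tilde v(r)\le v(r-\beta^{-1/4})\qquad(\beta^{-1/4}<r\le\log\beta).$$
On this event, for large $\beta$, the following choice is valid.

* If $\tilde v$ is $2k$-near, then $v$ is $k$-near. Use Proposition 6.
* Otherwise $v$ is not $3k$-near. Use Proposition 7 with the estimates $\int_0^{\log\beta}\tilde v\,Bh_j$. By (3), their errors are uniformly $o(\mathrm{OPT}(v))$.

The pilot is independent of the main samples, and neither rule needs to know $\mathrm{OPT}(v)$. The combined rule therefore has ratio at least $\alpha-(c'+o(1))/\beta$ for every $v$.

### 4.6 Returning to $n$ values and $m$ samples

Let $m/n\to\infty$. If $n\le2c_1m/n$, Theorem 2 already gives ratio $\alpha$. So assume $n>2c_1m/n$. Fix a small $\epsilon_0>0$ and put $\beta=(1-2\epsilon_0)m/n$. Then $n=\Omega(\beta)$ and $m=\Omega(\beta^2)$. Normalize $\mathrm{OPT}(v)=1$.

Use $m'=\lfloor(1-\epsilon_0)m\rfloor$ samples as the main batch, $\lfloor\epsilon_0m/2\rfloor$ as the pilot, and $n$ as spares.

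**The samples.** Sort the main batch by coordinate. The gap before its $(j+1)$-st point is exponential with rate $(m'-j)/n$. Keep that point with probability $\beta n/(m'-j)$, for as long as this number is at most $1$. Kept points then occur at constant rate $\beta$, so they form an initial segment of a rate-$\beta$ Poisson process.

There are $\Omega(\beta^2)$ candidates, each kept with probability at least $1/2$. So at least $\beta^{3/2}$ are kept, except with probability $e^{-\Omega(\beta)}$. The same construction supplies the $O(\beta^{2/3}\log\beta)$ pilot points needed, with the same failure bound. These points determine $h$, and they determine $\tau(u)$ whenever $N(u)<\beta^{3/2}$. We ignore online points with larger $N(u)$, and ignore all online points if the construction fails.

**The online values.** Use the record coupling, but generate only the first two terms of each sequence: $X_i$ and one spare sample. The omitted records have intensity $(1-e^{-u/n})^2\,dt\,du\le(u/n)^2\,dt\,du$.

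**The loss.** If the first acceptable point is neither ignored nor omitted, it is still chosen. So the loss is at most the total value of the ignored or omitted acceptable points. Our schedules satisfy $1-\tau(u)\le Ce^{-N(u)/\beta}$, and $\mathbb Ee^{-N(u)/(2\beta)}\le e^{-u/3}$. With (3), this bounds the three losses:

* omitted records cost $O(n^{-2})$;
* points with $N(u)\ge\beta^{3/2}$ cost $O(e^{-\sqrt\beta/2})$;
* failure of the construction costs $e^{-\Omega(\beta)}$, by Cauchy–Schwarz.

Each is $o(1/\beta)$. Taking $c'$ close to $c^*$ and $\epsilon_0$ small proves Theorem 1(a). ∎

## 5. Proof of Theorem 1(b) and (c)

### 5.1 Hard directions, by duality

**Lemma 8.** Let $0<\sigma^2<2Pc^*$. There are $k_1,\dots,k_r\in C_c^\infty$ and $b_1,\dots,b_r\in\mathbb R$ such that, with
$$\xi_j=sk_j,\quad F_j=A\xi_j+b_j\varphi,\quad g_j=F_j-\xi_j,\quad\mathcal I_{jl}=\langle k_j',k_l'\rangle,\quad G=(I+\mathcal I)^{-1},$$
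the vector functions $F=(F_j)$ and $g=(g_j)$ satisfy
$$\int F^{\mathsf T}GF\ \ge\ \sigma^2+\int|g|^2 .$$

*Proof.* For $(k,b)\in C_c^\infty\times\mathbb R$ and a Hilbert–Schmidt operator $T$, put
$$\Phi_{k,b}(T)=\|A(sk)+b\varphi-Tk'\|^2-\|D(sk)+b\varphi\|^2.$$
Suppose $\Phi_{k,b}(T)\le0$ for all $(k,b)$. Then
$$D(sk)+b\varphi\ \longmapsto\ A(sk)+b\varphi-Tk'$$
is a well-defined contraction fixing $\varphi$. Extend it to a contraction $K$ on $L^2$. The derivatives $k'$ are dense in $L^2$, so $T=(A-KD)\mathcal J$, where $(\mathcal Jf)(u)=s(u)\int_0^uf$. Since $Z$ has covariance $\mathcal J\mathcal J^*$,
$$\|T\|_{\rm HS}^2=\mathbb E\|(A-KD)Z\|^2\ge2Pc^*.$$

Thus no $T$ in the ball $\|T\|_{\rm HS}\le\sigma$ satisfies all the constraints. The ball is weakly compact, and each $\Phi_{k,b}$ is convex and weakly lower semicontinuous. So the maximum of finitely many $\Phi_{k,b}$ is at least some $z>0$ throughout the ball. By finite-dimensional separation, the same holds for a convex combination $\Phi$ of them.

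The ball has an interior point, so there is a Lagrange multiplier $\mu\ge0$ with $\Phi(T)+\mu(\|T\|_{\rm HS}^2-\sigma^2)\ge z$ for all $T$. Multiply $\Phi$ by $1/\mu$, or by $\sigma^2/z$ if $\mu=0$. Absorb the weights into the pairs $(k_j,b_j)$ by homogeneity. We obtain, for every $T$,
$$\|T\|_{\rm HS}^2+\sum_j\|F_j-Tk_j'\|^2\ge\sigma^2+\sum_j\|g_j\|^2.$$
Minimizing the left side is a ridge regression problem. Completing the square shows that its minimum is $\int F^{\mathsf T}GF$. ∎

### 5.2 The instances and a regret inequality

Suppose (b) fails. Then for some $c\in(0,c^*)$ there is a sequence with $n\to\infty$ and $\beta=m/n\to\infty$, along which some rule has ratio at least
$$\alpha+3/n-c/\beta.\tag{14}$$
Apply Lemma 8 with $2Pc<\sigma^2<2Pc^*$. For small $\theta\in\mathbb R^r$ put
$$v_\theta=v_*+\frac{\theta\cdot\xi}y,\qquad b_\theta=1+\theta\cdot b,\qquad P_\theta=b_\theta+\int v_\theta e^{-u}.$$
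The function $v_\theta$ is positive and strictly decreasing. Let $X=v_\theta(u)$, with $u$ exponential of mean $n$. Run the rule on this distribution. Let $\mathcal A_i$ be the event that it reaches step $i$, and let $a_i\in\{0,1\}$ be its decision there.

The guarantee (14) also applies to the distribution obtained by adding $b_\theta/z$ to $X$ with probability $z/n$. Letting $z\to0$ with $n,m$ fixed gives
$$\sum_i\mathbb E_\theta\big[\mathbf 1_{\mathcal A_i}(b_\theta/n+a_iX_i)\big]\ge(\alpha+3/n-c/\beta)P_\theta.\tag{15}$$

Define $V_\theta(t)=(v_*+\theta\cdot F/y)(q(t))$. By (2), this is equivalent to
$$y(u)V_\theta(\tau_*(u))=b_\theta\varphi(u)+\int\varphi(\max\{u,w\})v_\theta(w)\,dw.$$
Hence $V_\theta(0)=\alpha P_\theta$, $V_\theta(1)=0$, and
$$-V_\theta'(t)=b_\theta+\int_0^{q(t)}\big(v_\theta(u)-V_\theta(t)\big)du=e^{H_*(t)}+O(|\theta|)>0.$$

Put $r_\theta(x)=b_\theta+\int(v_\theta-x)^+$ and $\Gamma_\theta=r_\theta(V_\theta)+V_\theta'\ge0$. The number $\Gamma_\theta(t)$ is the area between $v_\theta$ and the level $V_\theta(t)$, from $u=q(t)$ to their crossing point (or to $0$ if they do not cross). At $u=q(t)$ the gap is $|\theta\cdot g|/y=O(|\theta|e^{-u})$. Also $|v_\theta'|=(1+O(|\theta|))\,s/y$. Therefore $\Gamma_\theta\le C|\theta|^2$ uniformly, and for each $t\in(0,1)$,
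$$\Gamma_\theta(t)=\frac{(\theta\cdot g)^2}{2ys}(q(t))+o(|\theta|^2).\tag{16}$$

Write $V_i=V_\theta(i/n)$ and define the regret at step $i$ by
$$\mathrm{Reg}_i(\theta)=\mathbb E_\theta\Big[\mathbf 1_{\mathcal A_i}\,|X_i-V_i|\,\mathbf 1\big\{a_i\ne\mathbf 1\{X_i>V_i\}\big\}\Big].$$
By telescoping, the left side of (15) equals
$$V_\theta(0)+\sum_i\Pr\nolimits_\theta(\mathcal A_i)\Big[\frac{b_\theta}n+\mathbb E(X-V_i)^+-(V_{i-1}-V_i)\Big]-\sum_i\mathrm{Reg}_i(\theta).$$
The coordinate has density at most $1/n$, so the bracket is at most
$$\frac{r_\theta(V_i)-r_\theta(V_{i-1})}n+\int_{(i-1)/n}^{i/n}\Gamma_\theta.$$
The first terms are nonnegative and sum to at most $\int v_\theta/n\le3/n$. Since $P_\theta\ge1$, (15) gives
$$\sum_i\mathrm{Reg}_i(\theta)\le\int_0^1\Pr\nolimits_\theta(\mathcal A_{\lceil nt\rceil})\,\Gamma_\theta(t)\,dt+\frac{cP_\theta}\beta.\tag{17}$$

Fix $L$ and $t<1$, and let $|\theta|\le L/\sqrt\beta$. By (17), the total regret is $O(1/\beta)$. At its first disagreement with the thresholds $V_i$, the rule either has $|X_i-V_i|\le z$ or incurs regret at least $z$. So for small $z$, a disagreement before step $nt$ has probability at most $C_tz+O(1/(\beta z))$. The threshold rule reaches that step with probability tending to $e^{-H_*(t)}$. Hence, uniformly in such $\theta$,
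$$\Pr\nolimits_\theta(\mathcal A_{\lceil nt\rceil})\to y(q(t)).\tag{18}$$

We will also use the following elementary identity, valid for any square-integrable $T$:
$$\int_{\mathbb R}\min\{\mathbb E(x-T)^+,\ \mathbb E(T-x)^+\}\,dx=\tfrac12\operatorname{Var}T.\tag{19}$$
It follows by splitting the integral at $x=\mathbb ET$.

### 5.3 Arbitrary rules

Let $\theta=\vartheta/\sqrt\beta$, where $\vartheta$ is a standard Gaussian vector conditioned on $|\vartheta|\le L$. Its covariance is at most $I$. Average (17) over this prior, and use (16), (18) and $dt=s\,du$. This gives
$$\limsup\ \beta\sum_i\mathbb E\,\mathrm{Reg}_i(\theta)\le\tfrac12\int|g|^2+cP.\tag{20}$$

**The posterior.** Fix $t\in(0,1)$ and $i=\lceil nt\rceil$. Let the *past* consist of the rule's coins and the $m+i-1=(1+o(1))\beta n$ numbers preceding $X_i$.

Represent an observation by $w=v_*^{-1}(X)$. Its coordinate is a smooth function
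$$u_\theta(w)=w+\theta\cdot k(w)+O(|\theta|^2),$$
which equals $w$ outside a fixed compact set. The log-likelihood ratio of one observation against $\theta=0$ is
$$\log u_\theta'(w)-(u_\theta(w)-w)/n.$$
Its score at $0$ is $k'-k/n$, and its Fisher information is $(\mathcal I+o(1))/n$.

Only $O_{\Pr}(\beta)$ observations fall in the compact set. Taylor's formula and Chebyshev's inequality show that the total log-likelihood ratio is
$$\vartheta\cdot S-\tfrac12\vartheta^{\mathsf T}\mathcal I\vartheta+o_{\Pr}(1),$$
uniformly on $|\vartheta|\le L$. Here $S$ is the sum of the scores divided by $\sqrt\beta$. Given $\vartheta$, it has mean $\mathcal I\vartheta+o(1)$ and covariance $\mathcal I+o(1)$. So $\limsup\mathbb E|S|^2$ is bounded independently of $L$.

The posterior of $\vartheta$ is therefore within $o_{\Pr}(1)$, in total variation, of $N(GS,G)$ conditioned on $|\vartheta|\le L$. As $L\to\infty$, the covariance of this conditioned law tends to $G$, uniformly for bounded $S$. Given $\eta>0$, we can thus fix $L$ so that eventually
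$$\Pr\big(\operatorname{Cov}(\vartheta\mid\text{past})\succeq(1-\eta)G\big)\ge1-\eta.\tag{21}$$

**The regret.** Evaluate $y,s,F$ at $q(t)$. On the interval spanned by the possible values of $V_\theta(i/n)$, the density of $X_i$ is uniformly $(1+o(1))\,y/(ns)$. The past determines $\mathcal A_i$ and the set of values accepted at step $i$. Apply (19) to the posterior law of $V_\theta(i/n)$. Whatever the acceptance set is,
$$\mathbb E\,\mathrm{Reg}_i(\theta)\ge(1-o(1))\frac y{2ns}\,\mathbb E\big[\mathbf 1_{\mathcal A_i}\operatorname{Var}(V_\theta(i/n)\mid\text{past})\big].$$
Using (18), (21) and $y>1/4$, we get
$$\liminf\ n\beta\,\mathbb E\,\mathrm{Reg}_i(\theta)\ge(1-5\eta)\frac{F^{\mathsf T}GF}{2s}.$$
Fatou's lemma in $t$, combined with (20), gives
$$(1-5\eta)\int F^{\mathsf T}GF\le\int|g|^2+2cP.$$
Letting $\eta\to0$ contradicts Lemma 8. This proves (b). ∎

### 5.4 Ordinal rules

Suppose ordinal rules satisfy (14) along such a sequence, now with $0<c<c_{\rm ord}$. Use §5.2 with $\theta=0$ only. Then $\Gamma_0=0$, so $\beta\sum_i\mathrm{Reg}_i(0)\le cP$, and (18) holds.

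Fix $t\in(0,1)$ and $i=\lceil nt\rceil$. Let $u_{(1)}<u_{(2)}<\cdots$ be the coordinates of the first $m+i$ numbers. They are independent of the relative order of those numbers. The rank of $X_i$ is uniform and independent of $\mathcal A_i$. Hence
$$\mathrm{Reg}_i(0)\ge\frac{\Pr(\mathcal A_i)}{m+i}\sum_j\min\Big\{\mathbb E\big(v_*(u_{(j)})-V_i\big)^+,\ \mathbb E\big(V_i-v_*(u_{(j)})\big)^+\Big\}.$$
Take $j=\lfloor(m+i)(1-e^{-q(i/n)/n})+z\sqrt\beta\rfloor$. The central limit theorem for the independent exponential gaps gives
$$\sqrt\beta\,\big(u_{(j)}-q(i/n)\big)\Rightarrow N(z,q(t)).$$
Fatou's lemma and (19) now show, with $u=q(t)$, that
$$\liminf\ n\beta\,\mathrm{Reg}_i(0)\ge\tfrac12\,y(u)\,|v_*'(u)|\,u=\tfrac12us(u).$$
Integrating in $t$ and using (2) gives $cP\ge\frac12\int us^2=(1-\alpha)/2$, a contradiction. This proves (c). ∎

## 6. The size of $c^*$

Put $\xi_*=yv_*$, so that $A\xi_*+\varphi=\xi_*$ by (2). Let $\omega$ be the angle between $\xi_*$ and $\varphi$ in $L^2$. Define
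$$I_0=\int\Big(\int_u^\infty e^{-w}s(w)\,dw\Big)^2du,\qquad c_-=\frac{I_0}P,\qquad c_+=\frac{c_-}{\cos^2\omega}.$$
The next proposition completes the proof of Theorem 1.

**Proposition 9.** $0<c_-\le c^*\le c_+<0.6\,c_{\rm ord}$.

*Proof.* **Lower bound.** Every feasible $K$ has $K^*\varphi=\varphi$. Hence $\langle\varphi,AZ-KDZ\rangle=\langle\varphi,Z\rangle$. Since $\mathbb E\langle\varphi,Z\rangle^2/\|\varphi\|^2=2I_0$, we get $c^*\ge c_->0$.

**Upper bound.** Let $\Pi_\perp$ be the projection onto $\varphi^\perp$. Integrating the kernel of $A$, and using (2) and $s\ge\varphi$, gives
$$\|\Pi_\perp A\|_{\rm HS}^2=\int s(w)^2\Big[w+\tfrac12-2\big(1-\tfrac12e^{-w}\big)^2\Big]dw\le1-\alpha-\frac{5\alpha^2}{24}<0.14.\tag{22}$$
In particular $\|\Pi_\perp A\|_{\rm op}<1/2$. For $\xi\perp\varphi$ and real $b$, it follows that
$$\|D\xi+b\varphi\|^2-\|A\xi+b\varphi\|^2=\|\xi\|^2-2\langle\xi,A\xi\rangle\ge0.$$
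So the map $D\xi+b\varphi\mapsto A\xi+b\varphi$ extends to a feasible $K$. For this $K$, the operator $A-KD$ vanishes on $\varphi^\perp$ and fixes $\xi_*$. Thus
$$(A-KD)Z=\frac{\langle\varphi,Z\rangle}{\langle\varphi,\xi_*\rangle}\,\xi_*,$$
which gives $c^*\le c_+$.

**Comparison with $c_{\rm ord}$.** Since $\Pi_\perp\xi_*=\Pi_\perp A\xi_*$, (22) gives $\cos^2\omega>0.86$.

Write $1/s=1+u+\kappa e^u$, where $\kappa=1/\alpha-1>0.34$. The tangent line of slope $5/3$ to $\kappa e^u$ shows that $1+\kappa e^u\ge5u/3$. Therefore $-s'/s\ge5/8$, and $s(u)\le\alpha e^{-5u/8}$. This gives $2I_0\le\alpha^2(8/13)^3<0.13$. Finally,
$$\frac{c_+}{c_{\rm ord}}=\frac{2I_0}{(1-\alpha)\cos^2\omega}<\frac{0.13}{0.254\cdot0.86}<0.6.\qquad∎$$

The decimals in the introduction come from the quadrature values $P\approx2.053$, $I_0\approx0.0498$ and $\cos^2\omega\approx0.982$.
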